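\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{bem}[satz]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\proof}{\noindent{\bf Proof\,:}\quad}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1\,:}\quad}
\newcommand{\hfbox}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\begin{center}\Large\sc The transfinite and the relative dimension series of arbitrary groups\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent We determine the ordinals $\alpha$ for which the dimension subgroup $D_\alpha(G)$ equals the lower central term $\gamma_\alpha(G)$ in every group $G$: they are $1,2,3$ and $\om$. The new part is that for each $\alpha>\om$ every abelian group embeds in some quotient $D_\alpha(G)/\gamma_\alpha(G)$. The two series may end in different subgroups even when $G$ is polycyclic. We also show that Plotkin's conjecture fails for relative dimension subgroups, prove a corrected form of it, and determine which groups occur as its defect in nilpotent groups.
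\end{abstract}

\noindent Mathematical subjects classification: 20C07 (Primary), 20F14, 20F19 (Secondary).

\section{Introduction}

Let $I(G)$ be the augmentation ideal of the integral group ring $\Z(G)$. The dimension subgroup $D_n(G)=G\cap(1+I^n(G))$ contains the lower central term $\gamma_n(G)$, and the dimension subgroup problem asks how far apart the two can be. They agree for $n\le3$, see \cite{Pa}, and can differ for each $n\ge4$, by examples of Rips \cite{Rips} and Gupta \cite{Gu}. The quotient is abelian (Gupta and Kuz'min \cite{GK}), its exponent is bounded in terms of $n$ (Sjogren \cite{Sj}), and it can contain torsion at any prime (Bartholdi and Mikhailov \cite{BM}). Recently Tursunbaev \cite{Tu} showed that the quotients occurring for a given $n\ge 3$ are exactly the abelian groups annihilated by ${\rm lcm}(1,\ldots,n-2)$. He also proved the conjecture of Plotkin \cite{Pl} that the two series are uniformly cofinal:
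\begin{equation}\label{plotkin}
D_{m(c)}(G)\subset\gamma_{c+1}(G)\quad\mbox{for all groups $G$, where }\ m(c)=\lfloor (c+1)^2/4\rfloor+1\,.
\end{equation}
In particular the intersections $D_\om(G)$ and $\gamma_\om(G)$ always coincide. In this paper we ask whether this agreement in the limit survives in two classical extensions of the problem.

In the first part we continue both series through the ordinals. Transfinite powers of $I(G)$ were studied, under various conventions, by Gruenberg and Roseblade \cite{GR}, Hartley \cite{Hy}, and Mikhailov and Passi \cite{MP}. We use two-sided powers, for which $\gamma_\alpha(G)\subset D_\alpha(G)$ remains true. We show that equality fails at {\em every} ordinal beyond $\om$, which completes the list of indices at which the dimension subgroup problem has a positive answer. The structure theorems of the finite case fail as well: the quotients need not be periodic or abelian, and the series need not be cofinal. In fact there are polycyclic groups whose lower central series reaches $1$ while their dimension series stops at a subgroup containing any prescribed finitely generated torsion-free nilpotent group. The constructions exploit the fact, familiar from Lichtman's theorem \cite{Li}, that products of elements which are visible at different primes fall into $I^\om(G)$. As in \cite{BM}, we first find a commutator lying in a product of ideals and then build a group in which this product lies deep in the filtration.

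In the second part we consider Passi's relative dimension subgroups $D_n(G,K)=G\cap(1+I(K)I(G)+I^n(G))$. Hartl \cite{Ha} computed them for $n=3$ and found that they can exceed $[K,K]\gamma_3(G)$. We show that his extra commutators can persist for all $n$, so that the relative form of Plotkin's conjecture is false already in class two. Using \eqref{plotkin} we then prove that, for normal $K$, the conjecture becomes true when $[K,K]$ is replaced by the commutator of $K$ with its isolator.

We do not solve the problem, mentioned in \cite{Ha}, of identifying the Fox subgroups of arbitrary groups in degrees above two. Also, our examples for the ordinals immediately beyond $\om$ are not finitely generated.

\section{The transfinite dimension subgroups}

We write $[a,b]=aba^{-1}b^{-1}$ and $\om2=\om+\om$. The ring of rational numbers with denominator prime to $p$ is denoted by $\Z_{(p)}$, and $UT_m$ denotes the group of upper unitriangular $m\times m$ matrices.

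\begin{defi}\quad Let $G$ be a group and $I=I(G)$. Put $\gamma_1(G)=G$, $I^1=I$ and
\[ \gamma_{\alpha+1}(G)=[\gamma_\alpha(G),G]\,,\qquad I^{\alpha+1}=I\,I^\alpha+I^\alpha I\,, \]
and take intersections at limit ordinals. The {\bf $\alpha$-th dimension subgroup} is $D_\alpha(G)=G\cap(1+I^\alpha)$. The intersections over all ordinals are denoted by $\gamma_\infty(G)$, $I^\infty$ and $D_\infty(G)$.
\end{defi}

All three series are respected by homomorphisms. The identity $[a,b]-1=\big((a-1)(b-1)-(b-1)(a-1)\big)a^{-1}b^{-1}$ shows that $\gamma_\alpha(G)\subset D_\alpha(G)$. The main result of this section is the following.

\begin{satz}\label{main}\quad Let $\alpha>\om$ be an ordinal and $A$ an abelian group. Then there is a group $G$ containing $A$ as a central subgroup such that
\[ \gamma_\alpha(G)=1\quad\mbox{and}\quad A\subset D_\alpha(G)\,. \]
\end{satz}

Together with the results for $\alpha\le\om$ quoted in the introduction this gives

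\begin{kor}\quad The equality $D_\alpha(G)=\gamma_\alpha(G)$ holds for all groups $G$ if and only if $\alpha\in\{1,2,3,\om\}$.\hfill$\Box$
\end{kor}

Theorem \ref{main} will be reduced to the existence of two particular groups.

\begin{satz}\label{two}\quad For each of the following conditions there is a group $G$ with a central subgroup $Z\cong\Q$ satisfying it.
\begin{itemize}
\item[\rm(i)] $\gamma_\om(G/Z)=1$, and $Z\cap D_{\om+j}(G)\neq1$ for all finite $j$.
\item[\rm(ii)] $\gamma_{\om2}(G/Z)=1$, and $Z\subset D_\infty(G)$.
\end{itemize}
\end{satz}

The second construction also yields polycyclic examples.

\begin{satz}\label{poly}\quad Let $H$ be a finitely generated torsion-free nilpotent group. Then there is a torsion-free polycyclic group $G$ such that $\gamma_\infty(G)=1$ and $H$ embeds in $D_\infty(G)$.
\end{satz}

\begin{bem}\quad\rm With the one-sided convention $I^{\alpha+1}=I^\alpha I$ even the inclusion $\gamma_\alpha\subset D_\alpha$ fails for all $\alpha>\om$. Indeed, for the symmetric group $G=S_3$ one has $I^\om\subset I(A_3)\Z(G)$, so $G\cap(1+I^\om I)=1$ by \eqref{whit} below, while $\gamma_\infty(G)=A_3$. We do not know whether $D_\infty(G)\subset\gamma_\infty(G)$ always holds under that convention.
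\end{bem}

\proofof{theorem \ref{main}, assuming theorem \ref{two}} Enlarging $A$, we may suppose that it is divisible. Let $G$ be one of the groups in \ref{two}, with $\gamma_\beta(G/Z)=1$ for $\beta=\om$ or $\om2$, respectively. Given a family of homomorphisms $\theta_s\colon Z\to A$, form the restricted direct product of $A$ and of copies $G_s$ of $G$. Let $G_A$ be its quotient obtained by identifying each $z\in Z\subset G_s$ with $\theta_s(z)$. Then $A$ embeds centrally in $G_A$, and $G_A/A$ is a restricted direct product of copies of $G/Z$. Hence $\gamma_\beta(G_A)\subset A$ and $\gamma_{\beta+1}(G_A)=1$.

If $\om<\alpha\le\om2$ we use (i). Choose $1\ne z_j\in Z\cap D_{\om+j}(G)$, and for each $a\in A$ and each $j$ take a homomorphism $Z\to A$ sending $z_j$ to $a$. Then $A\subset\bigcap_jD_{\om+j}(G_A)=D_{\om2}(G_A)$. If $\alpha>\om2$ we use (ii), with a family of homomorphisms whose images cover $A$. Then $A\subset D_\infty(G_A)$.\hfbox

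We turn to the group required in \ref{two}(i). It comes from a Lie ring modelled on the central extension of a current algebra by differential forms modulo exact ones, cf.\ \cite{KL}.

Let the indices $a,b,c$ range over $\Z/3\Z=\{1,2,3\}$, and consider the points $P_1=(1,0)$, $P_2=(0,1)$, $P_3=(1,1)$. Choose nine distinct primes $p_{c,i}\ge5$, one for each index $c$ and each point $P_i$. Let $m$ be their product and $\lambda=m+1$. Define additive groups of homogeneous polynomials in $\Q[x,y]$ by
\begin{eqnarray*}
V_a&=&\{f\mbox{ linear}\ |\ f(P_i)\in\Z_{(p_{c,i})}\mbox{ for all $i$ and all $c\ne a$}\}\,,\\
S_c&=&\{F\mbox{ quadratic}\ |\ F(P_i)\in\Z_{(p_{c,i})}\mbox{ for all $i$}\}\,.
\end{eqnarray*}
Let $Z=\Q$. On the external direct sum $N=\bigoplus_aV_a\oplus\bigoplus_cS_c\oplus Z$ define an alternating bracket by
\[ \begin{array}{ll}
[f,g]=fg\in S_{a+2}&\mbox{for }f\in V_a,\ g\in V_{a+1}\,,\\[1mm]
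{[F,h]}=\{F,h\}(1,0)\in Z&\mbox{for }F\in S_c,\ h\in V_c\,,
\end{array} \]
where $\{F,h\}=F_xh_y-F_yh_x$ is the Jacobian. All other pairs of summands have bracket zero. The only nontrivial case of the Jacobi identity is that of $f\in V_1$, $g\in V_2$, $h\in V_3$. It follows from $\{fg,h\}+\{gh,f\}+\{hf,g\}=0$, a consequence of the Leibniz rule.

Thus $N$ is a Lie algebra of class $3$ over $\Z[\frac16]$, and we regard it as a group by means of the Baker--Campbell--Hausdorff formula. The summands are abelian subgroups, and the two displayed brackets are also the group commutators. From now on products are taken in this group or in its group ring.

Let $t_c$ be the automorphism of $N$ which fixes $Z$, multiplies $V_c$ by $\lambda^{-2}$ and $S_c$ by $\lambda^2$, and for $a\ne c$ multiplies $V_a$ by $\lambda$ and $S_a$ by $\lambda^{-1}$. The $t_c$ generate an abelian group $T$, and we put
\[ G=N\rtimes T\,. \]
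Clearly $Z$ is central in $G$.

For $p=p_{c,i}$, evaluation at $P_i$ maps $V_{c+1}$, $V_{c+2}$ and $S_c$ to $\Z_{(p)}$. Place these values in the entries $(1,2)$, $(2,3)$ and $(1,3)$ of a strictly upper triangular matrix, and send the other summands to zero. This is a homomorphism of Lie algebras, so it gives a group homomorphism
\[ \varepsilon_p\colon N\to UT_3(\Z_{(p)})\,. \]
The kernel of $\varepsilon_p$ is $p$-divisible, since the only conditions imposed at the prime $p$ concern the three values just used.

\begin{lem}\label{omega}\quad One has $\gamma_\om(G/Z)=1$. Moreover, if $u\in\Z(N)$ is annihilated by the linear extensions of all nine maps $\varepsilon_p$ to the group rings, then $u\in I^\om(G)$.
\end{lem}

\proof The group $T$ acts on the three matrix entries by scalars congruent to $1$ modulo $p$. So the reduction of $\varepsilon_p$ modulo $p^k$ extends to a homomorphism from $G$ to a finite $p$-group. A linear or quadratic form vanishing at $P_1,P_2,P_3$ is zero, whence these homomorphisms separate the elements of $N/Z$. As $G/N$ is abelian, the first assertion follows.

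Put $M_0=I(N)\Z(G)$ and $M_{j+1}=IM_j+M_jI$. The subgroup $[S_c,V_c]$ of $Z$ is nonzero and divisible, because for each prime $p$ one of $S_c$, $V_c$ is $p$-divisible. Hence it equals $Z$. The action of $T$ now shows that $N/[N,G]$ is annihilated by $m$. Since this group maps onto $M_0/M_1$, we get $mM_j\subset M_{j+1}$ for all $j$, and so $m^nM_0\subset I^n$.

Fix $n$, and let $\bar M$ be the image of $M_0$ in $\Z(G)/I^n$. It is an additive direct summand because $T$ is a retract of $G$, and it contains the class $\bar u$ of $u$. Let $p$ divide $m$. The image of $G$ in $\Z(G)/(I^n+p^n\Z(G))$ has finite $p$-power exponent. So the $p$-divisible group ${\rm Ker}\,\varepsilon_p$ maps to $1$, and $u$ maps to $0$. Therefore $\bar u\in p^n\bar M$ for all $p$ dividing $m$. As $m^n\bar M=0$, this forces $\bar u=0$.\hfbox

Define two-sided ideals of $\Z(G)$ by
\[ J_j=\{u\ |\ ku\in I^{\om+j}\mbox{ for some integer $k>0$}\}\,,\qquad J=\bigcap_{j\ge0}J_j\,. \]
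Then $\Z(G)/J_j$ is torsion-free and $IJ_j+J_jI\subset J_{j+1}$. So, denoting the augmentation by $\epsilon$,
\begin{equation}\label{move}
vuw\equiv\epsilon(v)\epsilon(w)\,u\ \bmod J_{j+1}\qquad\mbox{for }u\in J_j\mbox{ and }v,w\in\Z(G)\,.
\end{equation}
Let $x_a,y_a\in V_a$ be the copies of the forms $x,y$, and put $X_a=x_a-1$ and $Y_a=y_a-1$ in $\Z(G)$.

\begin{lem}\label{quadrics}\quad Let $a\ne b$. Then $J$ contains
\begin{itemize}
\item[\rm(1)] the products $(F-1)(F'-1)$ for $F\in S_a$ and $F'\in S_b$;
\item[\rm(2)] the element $X_aY_b-Y_aX_b$.
\end{itemize}
\end{lem}

\proof Let $c$ be the third index.

(1) Each $\varepsilon_p$ is trivial on $S_a$ or on $S_b$, so $u=(F-1)(F'-1)$ lies in $J_0$ by Lemma \ref{omega}. If $u\in J_j$ then \eqref{move} gives
\[ u\equiv t_c^{-1}ut_c=(F^\lambda-1)(F'^\lambda-1)\equiv\lambda^2u\ \bmod J_{j+1}\,, \]
whence $u\in J_{j+1}$.

(2) Consider the commutative polynomial ring $B=\Z[X,Y,X',Y']$ and the additive map
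\[ \mu\colon B\to\Z(N)\,,\qquad g(X,Y)\,h(X',Y')\mapsto g(X_a,Y_a)\,h(X_b,Y_b)\,. \]
Multiplication by an unprimed variable corresponds to a left multiplication in $\Z(N)$, and multiplication by a primed one to a right multiplication. So by \eqref{move}, if $\mu(v)\in J_j$ then $\mu(vw)\equiv w(0)\mu(v)$ modulo $J_{j+1}$ for all $w\in B$. Let $\tau$ be the endomorphism of $B$ sending each variable $W$ to $(1+W)^\lambda-1=W\phi(W)$. Here $\phi(0)=\lambda$, and $\mu(\tau v)=t_c\,\mu(v)\,t_c^{-1}$.

Put $q=XY'-YX'$, and let $C$ be the product of the three ideals
\[ (Y,\,Y')\,,\qquad(X,\,X')\,,\qquad(X-Y,\,X'-Y')\,. \]
Under each $\varepsilon_p$ one of the relations
\[ Y_a=Y_b=0\,;\qquad X_a=X_b=0\,;\qquad X_a=Y_a\mbox{ and }X_b=Y_b \]
becomes true, according as $p$ belongs to the point $P_1$, $P_2$ or $P_3$. This includes the case that $\varepsilon_p$ is trivial on $V_a$ or $V_b$. By Lemma \ref{omega}, $\mu(q)$ and $\mu(C)$ lie in $J_0$.

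Let $v$ be one of the eight obvious cubic generators of $C$. Then $\tau v=vw$ with $w(0)=\lambda^3$. Thus $\mu(v)\in J_j$ implies $(\lambda^3-1)\mu(v)\in J_{j+1}$, and we conclude that $\mu(C)\subset J$. Next,
\[ \tau q=q\,\phi(X)\phi(Y')+YX'\Big(\phi(X)\phi(Y')-\phi(Y)\phi(X')\Big)\,. \]
The last bracket lies in $(X-Y,X'-Y')$, so the second summand lies in $C$. Thus $\mu(q)\in J_j$ implies $(\lambda^2-1)\mu(q)\in J_{j+1}$, and so $\mu(q)\in J$.\hfbox

\proofof{theorem \ref{two}(i)} Write $(u,v)=uv-vu$ in $\Z(G)$. By Lemma \ref{quadrics}(2), for any ordering $a,b,c$ of the indices,
\[ Y_aX_bX_c\equiv X_aY_bX_c\equiv X_aX_bY_c\ \bmod J\,. \]
Expanding the brackets and comparing them term by term, we obtain
\begin{equation}\label{swap}
((x_1,x_2),y_3)=((X_1,X_2),Y_3)\equiv((X_1,Y_2),X_3)=((x_1,y_2),x_3)\ \bmod J\,.
\end{equation}

To evaluate the two sides, let $f\in V_1$, $g\in V_2$, $h\in V_3$, and put
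\[ F=[f,g]\in S_3\,,\quad F_1=[h,g]\in S_1\,,\quad F_2=[h,f]\in S_2\,,\quad\zeta=[F,h]\in Z\,. \]
Then $(f,g)=(F-1)gf$ and $hFh^{-1}=\zeta^{-1}F$, so
\[ ((f,g),h)=\Big((F-1)gf-(\zeta^{-1}F-1)F_1gF_2f\Big)h\,. \]
As $F$ commutes with $g$, Lemma \ref{quadrics}(1) gives $(F-1)F_1gF_2f\equiv(F-1)gf$ modulo $J$. Therefore
\[ ((f,g),h)\equiv(\zeta-1)\,\zeta^{-1}FF_1gF_2fh\ \bmod J\,. \]

Let $z\in Z$ correspond to $1\in\Q$. Since $\{x^2,y\}(1,0)=2$ and $\{xy,x\}(1,0)=-1$, relation \eqref{swap} reads
\[ (z^2-1)\,g_1\equiv(z^{-1}-1)\,g_2\ \bmod J \]
for certain $g_1,g_2\in G$. Now $z-1\in I^\om$ by Lemma \ref{omega}. If $z-1\in J_j$, then the last relation and \eqref{move} give $3(z-1)\in J_{j+1}$. Hence $z-1\in J$.

So in the ring $\Z(G)/I^{\om+j}$ the element $z-1$ has finite additive order. It is also nilpotent there, as $(z-1)^{j+1}\in I^{\om+j}$. Thus the image of $z$ has finite order, that is, a nontrivial power of $z$ lies in $D_{\om+j}(G)$.\hfbox

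The remaining two constructions rest on the following lemma. Call two abelian subgroups $U,U'$ of a group $G$ {\em orthogonal}\/ if they are normalized by a subgroup $T$ of $G$ such that the coinvariants $(U\ot U')_T$ of the diagonal action vanish.

\begin{lem}\label{star}\quad Let $G$ be any group.
\begin{itemize}
\item[\rm(1)] If $U,U'$ are orthogonal then $I(U)I(U')\subset I^\infty(G)$.
\item[\rm(2)] Let $U_S$, for $S\subset\{1,2,3\}$, be subgroups of an abelian subgroup of $G$, and let $W_1,W_2,W_3$ be subgroups of another one. Suppose that $W_i,W_j$ are orthogonal for $i\ne j$, and that $U_S,U_{S'}$ are orthogonal whenever neither of $S,S'$ contains the other. If elements $u_S\in U_S$ and $w_i\in W_i$ satisfy
\[ \Big(\prod_{i\in M}w_i\Big)\,u_\emptyset\,\Big(\prod_{i\in M}w_i\Big)^{-1}=\prod_{S\subset M}u_S\qquad\mbox{for all }M\subset\{1,2,3\}\,, \]
then $u_{\{1,2,3\}}\in D_\infty(G)$.
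\end{itemize}
\end{lem}

\proof (1) Suppose that $I(U)I(U')\subset I^\alpha$. Then $(u,u')\mapsto(u-1)(u'-1)+I^{\alpha+1}$ is biadditive and $T$-invariant, hence zero. The assertion follows by transfinite induction.

(2) For $v\in\Z(G)$ let
\[ \delta_i(v)=w_ivw_i^{-1}-v=\Big((w_i-1)v-v(w_i-1)\Big)w_i^{-1}\,. \]
In each term of $\delta_1\delta_2\delta_3(v)$, two of the commuting factors $w_i-1$ stand on the same side of $v$. So $\delta_1\delta_2\delta_3(v)\in I^\infty$ by (1). On the other hand, by inclusion and exclusion,
\[ \delta_1\delta_2\delta_3(u_\emptyset)=\sum_M(-1)^{3-|M|}\prod_{S\subset M}u_S=u_\emptyset\sum_{\cal F}\prod_{S\in\cal F}(u_S-1)\,, \]
where $\cal F$ runs through the sets of nonempty subsets of $\{1,2,3\}$ with union $\{1,2,3\}$. If $\{1,2,3\}\notin\cal F$ then $\cal F$ has two incomparable members, and its term lies in $I^\infty$ by (1). The other terms add up to $(u_{\{1,2,3\}}-1)\prod_{S\ne\{1,2,3\}}u_S$. Hence $u_{\{1,2,3\}}-1\in I^\infty$.\hfbox

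\proofof{theorem \ref{two}(ii)} Let $\{i,j,k\}=\{1,2,3\}$ throughout. Choose six distinct primes $p_1,p_2,p_3,q_1,q_2,q_3\ge5$, and define their supports by ${\rm supp}(p_i)=\{i\}$ and ${\rm supp}(q_k)=\{i,j\}$. For $S\subset\{1,2,3\}$ let $R_S$ be the ring of rational numbers which are integral at those of the six primes whose support contains $S$. Then
\[ R_S\ot R_{S'}=R_{S\cup S'}\,,\qquad R_{\{i,j\}}=\Z_{(q_k)}\,,\qquad R_{\{1,2,3\}}=\Q\,. \]
In the ring $\Q[e_1,e_2,e_3]/(e_1^2,e_2^2,e_3^2)$ put $e_S=\prod_{i\in S}e_i$, and consider the additive groups $U_S=R_Se_S$ and $U=\bigoplus_SU_S$. Let $W_i$ be the additive group of $R_{\{i\}}$, with $w\in W_i$ acting on $U$ as multiplication by $1+we_i$. Put $N=U\rtimes(W_1\times W_2\times W_3)$.

Choose integers $\lambda_1,\lambda_2,\lambda_3>1$ with
\[ \lambda_k\equiv1\ \bmod p_1p_2p_3q_k\,,\qquad\lambda_k\equiv2\ \bmod q_iq_j\,. \]
Let $t$ be the automorphism of $N$ which multiplies $W_i$ by $\lambda_i$ and $U_S$ by $\prod_{i\notin S}\lambda_i^{-1}$. Put $G=N\rtimes\langle t\rangle$. The subgroup $Z=U_{\{1,2,3\}}\cong\Q$ is central.

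The tensor products relevant to Lemma \ref{star}(2), and the scalars by which $t$ acts on them, are as follows.
\[ \begin{array}{lll}
W_i\ot W_j&\cong\Z_{(q_k)}\qquad&\lambda_i\lambda_j\equiv4\ \bmod q_k\\[1mm]
U_{\{i\}}\ot U_{\{j\}}&\cong\Z_{(q_k)}&(\lambda_i\lambda_j\lambda_k^2)^{-1}\equiv4^{-1}\ \bmod q_k\\[1mm]
U_{\{i,j\}}\ot U_{\{k\}}&\cong\Q&(\lambda_i\lambda_j\lambda_k)^{-1}\\[1mm]
U_{\{i,j\}}\ot U_{\{i,k\}}&\cong\Q&(\lambda_j\lambda_k)^{-1}
\end{array} \]
In each case $t-1$ is invertible, so the pair is orthogonal. For $r\in R_\emptyset$ and $w_i\in W_i$ the lemma applies with $u_S=r\big(\prod_{i\in S}w_i\big)e_S$, the product being taken in $\Q$. The resulting elements $rw_1w_2w_3\,e_{\{1,2,3\}}$ generate $Z$, whence $Z\subset D_\infty(G)$.

It remains to bound the lower central series of $G/Z$. Let $U'=\bigoplus_{|S|\ge2}U_S$. Factor out $W_j$, $W_k$ and all $U_S$ with $S\not\subset\{i\}$, and reduce the remaining groups $U_\emptyset$, $U_{\{i\}}$, $W_i$ modulo a power of $p_i$. This gives a finite $p_i$-group on which $t$ acts with $p_i$-power order. These quotients separate the elements of $N/U'$, so $\gamma_\om(G/Z)\subset U'/Z$. Now $N$ acts trivially on $U'/Z=\bigoplus_k\Z_{(q_k)}$, and $t$ acts on the $k$-th summand by $\lambda_k^{-1}\equiv1$ modulo $q_k$. Hence $\gamma_{\om+n}(G/Z)\subset\bigoplus_kq_k^n\Z_{(q_k)}$ for all finite $n$, and $\gamma_{\om2}(G/Z)=1$.\hfbox

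\proofof{theorem \ref{poly}} Every finitely generated torsion-free nilpotent group embeds in some $UT_m(\Z)$, see \cite{Hall}, so we may take $H=UT_m(\Z)$. Let $O=\Z[\varphi]$ with $\varphi^2=\varphi+1$. Let $E$ be the set of pairs $(s,i)$ with $1\le s<m$ and $1\le i\le3$, and put
\[ \Lambda=O[e_\nu\,|\,\nu\in E]/(e_\nu^2\,|\,\nu\in E)\,. \]
For $\nu=(s,i)$ let $W_\nu$ be a copy of the additive group of $O$. Let $w\in W_\nu$ act on $UT_m(\Lambda)$ as conjugation by the diagonal matrix whose first $s$ entries are $1+we_\nu$ and whose other entries are $1$. Put $N=UT_m(\Lambda)\rtimes\prod_\nu W_\nu$.

Let $L$ be the lattice of integer vectors $a$ with coordinates $a_s$ ($1\le s<m$) and $a_\nu$ ($\nu\in E$). It acts on $N$ as follows: $a$ multiplies both $W_\nu$ and the variable $e_\nu$ by $\varphi^{a_\nu}$, and in addition multiplies the matrix entry $(k,l)$ by $\varphi^{a_k+\cdots+a_{l-1}}$. Call the linear forms
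\[ a_\nu\quad(\nu\in E)\,,\qquad a_k+\cdots+a_{l-1}+\sum_{\nu\in S}a_\nu\quad(k<l,\ S\subset E) \]
the {\em weights}. Choose distinct primes $\ell_\rho\ge5$, one for each weight $\rho$, and put
\[ T=\{a\in L\ |\ \rho(a)\equiv0\ \bmod\ell_\rho\mbox{ for all }\rho\}\,,\qquad G=N\rtimes T\,. \]

Filter $UT_m(\Lambda)$ by giving the monomial $\prod_{\nu\in S}e_\nu$ in the entry $(k,l)$ the degree $l-k+|S|$. Refining this filtration, we obtain a finite $G$-invariant central series of $N$ whose factors are copies of $O$. On each factor, $a\in T$ acts as $\varphi^{\rho(a)}$ for some weight $\rho$. In particular $G$ is torsion-free polycyclic. For a prime $\ell\ge5$ the norm of $\varphi^\ell-1$ is minus the $\ell$-th Lucas number, so $\varphi^\ell-1$ is not a unit and $\bigcap_n(\varphi^\ell-1)^nO=0$. Thus, whenever $\gamma_\alpha(G)$ lies in one term of our series, $\gamma_{\alpha+\om}(G)$ lies in the next. It follows that $\gamma_\infty(G)=1$.

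Fix $s$. Write $W_i=W_{(s,i)}$, and for $S\subset\{1,2,3\}$ let $U_S$ be the group of elementary matrices with entry $(s,s+1)$ in $O\prod_{i\in S}e_{(s,i)}$. We check the orthogonality conditions of Lemma \ref{star}(2). Let $\rho,\rho'$ be the weights of one of the pairs in question.

We claim that each of the forms $\rho\pm\rho'$ takes the value $1$ on $T$. Neither is congruent to a multiple of a weight modulo a prime $\ell\ge5$. Indeed, all nonzero coefficients of a weight equal $1$, whereas $\rho-\rho'$ has both $1$ and $-1$ among its coefficients. The form $\rho+\rho'$ either has both $2$ and $1$ among its coefficients, or equals $a_\nu+a_{\nu'}$, which does not have the support of a weight. Now the index of $T$ in $L$ is the product of the primes $\ell_\sigma$, and the reduction of $T$ modulo $\ell_\sigma$ is the kernel of the weight $\sigma$. Since $\rho\pm\rho'$ maps $L$ onto $\Z$ and is nonzero on each of these kernels, it maps $T$ onto $\Z$, as claimed.

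The coinvariants of the pair form the quotient of the ring $O\ot O$ by the ideal generated by the elements $\varphi^{\rho(a)}\ot\varphi^{\rho'(a)}-1$, $a\in T$. If this quotient were nonzero, some field would contain roots $\xi,\eta$ of $X^2-X-1$ with $\xi^{\rho(a)}\eta^{\rho'(a)}=1$ for all $a\in T$. But $\eta=\xi$ or $\eta=-\xi^{-1}$, so the claim gives $\xi=\pm1$. Neither value is a root in any characteristic.

By Lemma \ref{star}, $D_\infty(G)$ contains for each $s$ the elementary matrix with $(s,s+1)$-entry $e_{(s,1)}e_{(s,2)}e_{(s,3)}$. These matrices generate a copy of $UT_m(\Z)$.\hfbox

\section{The limit of the relative dimension series}

Let $K$ be a normal subgroup of $G$, and put $D_\om(G,K)=\bigcap_nD_n(G,K)$. Recall from \cite{Pa} the isomorphism
\begin{equation}\label{whit}
K/[K,K]\ \cong\ I(K)\Z(G)\big/I(K)I(G)\,,\qquad k\mapsto k-1\,,
\end{equation}
under which conjugation by $g\in G$ corresponds to left multiplication by $g$. It implies that $G\cap(1+I(K)I(G))=[K,K]$. So the relative form of Plotkin's conjecture would say that $D_n(G,K)=[K,K]$ for nilpotent $G$ and large $n$.

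If $G$ is nilpotent, let $\sqrt K$ be the isolator of $K$, that is, the preimage of the torsion subgroup of $G/K$. The correct statement is the following.

\begin{satz}\label{relpos}\quad Let $G$ be nilpotent of class at most $c$, and let $n\ge2^{2c-1}m(c)$ with $m(c)$ as in \eqref{plotkin}. Then for every normal subgroup $K$,
\[ [K,K]\ \subset\ D_n(G,K)\ \subset\ [K,\sqrt K\,]\,. \]
\end{satz}

\begin{kor}\quad In this situation $D_n(G,K)=[K,K]$ if $K/[K,K]$ is central in $G/[K,K]$, or if $G/K$ is torsion-free.\hfill$\Box$
\end{kor}

\begin{satz}\label{relneg}\quad A group $A$ is isomorphic to $D_\om(G,K)/[K,K]$ for some nilpotent group $G$ and normal subgroup $K$ if and only if $A$ is periodic and abelian. In that case one can take $G$ of class at most $2$ and $K$ abelian.
\end{satz}

For an N-series ${\cal N}=\{N_i\}$ of $G$ and a subgroup $H$, let $I^n_{\cal N}(H)$ be spanned by the products $(h_1-1)\cdots(h_r-1)$ with $h_j\in H\cap N_{i_j}$ and $i_1+\cdots+i_r\ge n$. For $n\le0$ put $I^n_{\cal N}(H)=\Z(H)$. The next lemma is a variant of the classical collection argument for torsion-free nilpotent groups, cf.\ \cite{Hall} and \cite{Hy}.

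\begin{lem}\label{retract}\quad Let $G$ be finitely generated, $\cal N$ an N-series of $G$ reaching $1$, and $T$ a normal subgroup such that all groups $N_iT/N_{i+1}T$ are torsion-free. Then there is a left $\Z(T)$-linear retraction $\pi\colon\Z(G)\to\Z(T)$ which preserves the augmentation and maps $I^n_{\cal N}(G)$ into $I^n_{\cal N}(T)$ for all $n$.
\end{lem}

\proof We use induction on the Hirsch length of $G/T$, the case $T=G$ being trivial. Let $w$ be the largest index with $N_wT=G$. Choose an epimorphism $G\to\Z$ whose kernel $H$ contains $N_{w+1}T$, and an element $g\in N_w$ mapping to $1$. The hypotheses hold for $H$ with the induced N-series, so it suffices to construct a retraction onto $\Z(H)$ of the required kind. We take $hg^k\mapsto h$.

Consider the left ideals
\[ M_n=\sum_{a\ge0}I^{n-aw}_{\cal N}(H)\,(g-1)^a\,\Z(\langle g\rangle)\,. \]
Our retraction maps $M_n$ into $I^n_{\cal N}(H)$, and $M_0=\Z(G)$. So it is enough to show that $(x-1)M_n\subset M_{n+i}$ for $x\in N_i$. This is clear for $x\in H$, in particular for $i>w$.

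The identity $ghg^{-1}-h=([g,h]-1)h$ shows that $gug^{-1}-u\in I^{k+w}_{\cal N}(H)$ for $u\in I^k_{\cal N}(H)$. Since
\[ (g-1)u=(gug^{-1})(g-1)+(gug^{-1}-u)\,, \]
we get $(g-1)M_n\subset M_{n+w}$. Finally, for $i\le w$ any $x\in N_i$ is of the form $hg^k$ with $h\in H\cap N_i$, and $x-1=h(g^k-1)+(h-1)$.\hfbox

\proofof{theorem \ref{relpos}} The first inclusion is obvious. For the second we may assume that $T=\sqrt K$ centralizes $K$, and must show that every $v\in D_n(G,K)$ is trivial. Only finitely many elements of $G$ are needed to express $v-1$ as an element of $I(K)I(G)+I^n(G)$, so we may also assume that $G$ is finitely generated. Put $m=m(c)$. By \eqref{plotkin} applied to $G/K$ we have $v\in K$.

Form a central series $G=C_0\supset C_1\supset\cdots\supset C_{2c}=1$, with repetitions allowed, by taking the preimages of the terms of the upper central series of $G/T$, followed by the groups $T\cap\gamma_j(G)$. The factors above $T$ are torsion-free because $G/T$ is. Put $N_i=C_k$, where $k$ is least with $2^k\ge i$, and $N_i=1$ for $i>2^{2c}$. As $[C_k,C_l]\subset C_{\max(k,l)+1}$, this is an N-series, and $N_i=1$ for $i>2^{2c-1}$. Hence $I^n_{\cal N}(T)\subset I^m(T)$. Applying the retraction of Lemma \ref{retract} we obtain
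\[ v-1\in I(K)I(T)+I^m(T)\,. \]

Suppose that $v\ne1$, and choose a homomorphism $\chi$ from $K$ to $D=\Q/\Z$ with $\chi(v)\ne0$. Let $T^+$ be the quotient of $T\times D$ in which each $k\in K$ is identified with $\chi(k)$. It is a periodic group of class at most $c$ containing $D$. The group $I(D)I(T^+)/I(D)I^2(T^+)$ is a quotient of $D\ot(T^+/\gamma_2(T^+))=0$. Therefore
\[ I(D)I(T^+)=I(D)I^2(T^+)=\cdots\subset I^m(T^+)\,. \]
So $\chi(v)\in D_m(T^+)$, which contradicts \eqref{plotkin}.\hfbox

The commutators in the next lemma are powers of those which, by \cite[Theorem 2.2]{Ha}, lie in $D_3(G,K)$.

\begin{lem}\label{persist}\quad Let $n\ge2$, and let $q\ge r\ge n$ be powers of a prime $p$. If $G$ has class at most $2$ and $x^q,y^q\in K$, then $[x,y]^{qr^2}\in D_n(G,K)$.
\end{lem}

\proof For $1\le i<n$ the $p$-adic valuation of $\binom qi$ is that of $q/i$. So the polynomial
\[ f(X)=\sum_{i=1}^{n-1}\frac rq\binom qiX^i=rX+\cdots \]
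has integer coefficients, and $q\,f(g-1)\equiv r(g^q-1)$ modulo $I^n(G)$ for all $g\in G$. Hence, modulo $I^n(G)$,
\[ r\,f(x-1)\,(y^q-1)\ \equiv\ q\,f(x-1)\,f(y-1)\ \equiv\ r\,(x^q-1)\,f(y-1)\,. \]
The last term lies in $I(K)I(G)$. As $(x-1)^2$ annihilates the module $K/[K,K]$, the first term corresponds under \eqref{whit} to $[x,y^q]^{r^2}=[x,y]^{qr^2}$.\hfbox

\proofof{theorem \ref{relneg}} Let $G$ be nilpotent. Each element of $\sqrt K$ acts on $\Q\ot(K/[K,K])$ unipotently and with finite order, hence trivially. So $[K,\sqrt K\,]/[K,K]$ is periodic abelian, and necessity follows from theorem \ref{relpos}.

Conversely, let $A$ be periodic abelian. For each element $a\in A$ of prime power order $p^e>1$ and each $n\ge2$, choose a power $r\ge n$ of $p$ and put $q=r^2p^e$. Let $P_{a,n}=UT_3(\Z/q^2\Z)$, with its standard generators $x,y$. The subgroup $K_{a,n}=\langle x^q,y^q,[x,y]\rangle$ is normal and abelian, and the central element $z_{a,n}=[x,y]^{qr^2}$ has order $p^e$.

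Let $G$ be the restricted direct product of $A$ and all the $P_{a,n}$, with each $z_{a,n}$ identified with $a$. Then $A$ embeds in $G$, and $A$ and the $K_{a,n}$ generate an abelian normal subgroup $K$. By Lemma \ref{persist}, $A\subset D_\om(G,K)$.

The group $G/A$ is the restricted direct product of the finite groups $P_{a,n}/\langle z_{a,n}\rangle$. So for the opposite inclusion it suffices to see that $D_\om(P,B)=1$ whenever $P$ is a finite $p$-group and $B$ is an abelian normal subgroup. By \eqref{whit}, the additive group of $R=\Z(P)/I(B)I(P)$ is finitely generated with only $p$-torsion, so $\bigcap_kp^kR=0$. For each $k$, some power of $I(P)$ lies in $p^k\Z(P)$. Thus $D_\om(P,B)=P\cap(1+I(B)I(P))=1$.\hfbox

\begin{bem}\quad\rm The upper bound in theorem \ref{relpos} is attained. If $A$ is divisible, one can identify the whole centre of each $P_{a,n}$ with a cyclic subgroup of $A$ in such a way that $z_{a,n}=a$. Then $\sqrt K=G$ and $\gamma_2(G)\subset A\subset D_\om(G,K)$. So $D_\om(G,K)=[K,\sqrt K\,]=A$, while $[K,K]=1$.
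\end{bem}

\end{document}
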